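# Double shadow of a general stationary black hole for photons coupled to the Weyl tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons coupled to the Weyl tensor are known to give several spherical black holes a double shadow. We prove that, at weak coupling $\alpha$, the shadow is double for every stationary black hole with a regular photon shell and a nowhere vanishing Weyl tensor. No further symmetry, field equation or effective metric is needed. The direction-averaged areas of the two shadows differ by $2|\alpha|/\pi$ times the integral of the Weyl scalar $|\Psi_0|$ over the photon shell, up to $O(\alpha^2)$, and this integral cannot vanish. To first order, the difference is at least $48\pi|\alpha|$ for every subextremal Kerr black hole. It exceeds $24\pi|\alpha|$ for static spherical black holes obeying the null energy condition. Both constants are optimal. In spherical symmetry, phantom scalar hair with any potential enlarges the umbra and reduces the penumbra.

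PACS numbers: 04.70.-s, 95.30.Sf, 97.60.Lf

## I. Introduction

The edge of a black hole shadow is formed by rays that approach trapped photon orbits. It therefore depends on the law of light propagation as well as on the geometry. Vacuum polarization changes this law by coupling the Maxwell field to curvature [1], and the Weyl part of the coupling makes the vacuum birefringent [1,2].

Huang, Chen and Jing [3] showed that this birefringence gives the regular phantom black hole of Ref. [4] two shadows. Their overlap is the umbra, and the region that is dark in only one polarization is the penumbra. They found numerically that the phantom charge enlarges the umbra and narrows the penumbra, while the coupling does the opposite. Later work treated the Schwarzschild and charged spherical black holes in detail [5–7], and two shadows also occur in nonlinear electrodynamics [8].

Less is known without spherical symmetry. For the Kerr metric, Ref. [9] considered equatorial rays. Reference [10] traced rays numerically after linearizing the characteristic determinant in $\alpha$, and found one polarization unaffected. However, the uncoupled light cone is a multiple root of that determinant, so its first-order splitting is fixed by the $\alpha^2$ term. We find below that both shadows change. In a general spacetime there are further difficulties. The dispersion relation factorizes into two effective metrics for special Petrov types, such as D, but not in general [11]. Its sheets meet at conical points, where the ray equations are discontinuous, and there is no Carter constant.

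We avoid these difficulties by computing the phase-space flux of captured rays. The flux across a bottleneck is an action integral over the trapped set, as is well known in transition state theory [12]. We show that this remains true, up to $O(\alpha^2)$, for the nonsmooth Hamiltonians of the coupled photons. The mean areas of the two shadows are then

$$
\bar A_\pm=\bar A_0\pm\frac{|\alpha|}{\pi}\,\mathcal I+O(\alpha^2),\qquad \mathcal I=\int_\Gamma|\Psi_0|\,d\mu>0 ,\tag{1}
$$

where $\Gamma$ is the uncoupled photon shell and $\mu$ is its invariant measure. The number $\mathcal I$ is dimensionless and does not change when the black hole is scaled in size.

Section II derives the ray equations and states the assumptions on the photon shell. Section III proves Eq. (1). Section IV obtains sharp bounds for spherical, phantom and Kerr black holes, and Sec. V is a summary.

## II. Equation of motion for the coupled photons and the photon shell

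Consider a smooth, stationary, asymptotically flat black hole, with $\partial_t$ normalized at infinity. A shadow is found by tracing rays into the past. We reverse the direction of time, so that these rays travel from the observer towards the hole, and we call a ray captured if it reaches the horizon. The slices $t=\text{const}$ are taken to be spacelike and to cross the horizon. Let $\mathcal D$ be the compact part of a slice between the horizon and a large sphere $r=r_O$. We assume that the Weyl tensor has no zero in $\mathcal D$.

The electromagnetic field is a test field with the Lagrangian used in Ref. [3],

$$
L_{em}=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\alpha\,C^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma},\tag{2}
$$

and we work in geometric optics. Write $k_\mu=(-E,p_i)$, and let $N$ and $N^i$ be the lapse and shift. For $\alpha=0$ the rays have the Hamiltonian

$$
E=H_0=N|p|-N^ip_i,\qquad \dot t=|p|/N ,\tag{3}
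$$

where a dot denotes the derivative with respect to the affine parameter $\lambda$.

In the frame normal to the slices, the energy density of Eq. (2) is $\frac12\psi\cdot G\psi$, where $\psi=(\mathbf D,\mathbf B)$ and $G\psi=(\mathbf E,\mathbf H)$. The matrix $G=1+\alpha G_1+O(\alpha^2)$ is symmetric, and it is positive for small $\alpha$. A wave of local frequency $\omega$ satisfies

$$
\omega\psi=JG\psi,\qquad J(\mathbf E,\mathbf H)=(-p\times\mathbf H,\;p\times\mathbf E).\tag{4}
$$

Thus $\omega$ is an eigenvalue of the symmetric matrix $G^{1/2}JG^{1/2}$. At $\alpha=0$ the eigenvalue $|p|$ is double and is separated from the others. On the corresponding spectral subspace the matrix reduces to $|p|(1+\alpha T)$. Here $T$ is a real symmetric $2\times2$ matrix, smooth in position and analytic in $\alpha$ and in the direction of $p$.

At $\alpha=0$, $T$ is the restriction of $G_1$. The first-order change of the energy density is minus that of the Lagrangian. For $F=k\wedge a$, with $a=a_Ae_A$ in an orthonormal screen basis, this change is $-4\alpha C_{AB}a_Aa_B$, while $|\psi|^2=2|p|^2|a|^2$. Hence

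$$
T_{AB}\big|_{\alpha=0}=-\frac{4C_{AB}}{|p|^2},\qquad C_{AB}=C_{\mu\nu\rho\sigma}k^\mu e_A^\nu k^\rho e_B^\sigma .\tag{5}
$$

The matrix $C_{AB}$ is trace-free, with eigenvalues $\pm|\Psi_0|$, where $\Psi_0=C_{11}+iC_{12}$.

Put $\zeta=\frac12(T_{11}-T_{22})+iT_{12}$. The two polarizations have the Hamiltonians

$$
H_\pm=H_0+N|p|\Big(\frac\alpha2\operatorname{tr}T\mp|\alpha||\zeta|\Big)=H_0\mp\frac{4|\alpha||\Psi_0|}{\dot t}+O(\alpha^2).\tag{6}
$$

The last expression is the known first-order light cone [1,2], with the upper sign for the slow mode. The exact expression shows that $H_\pm$ are Lipschitz, and smooth outside the set $Z=\{\zeta=0\}$ where the sheets meet.

By homogeneity the rays define velocity fields $v_\pm$ and $v_0$ on the compact five-dimensional bundle $\mathcal Y$ of directions of $p$ over $\mathcal D$. Since the gradient of $|\zeta|$ is bounded,

$$
\sup_{\mathcal Y\setminus Z}|v_\pm-v_0|=O(\alpha).\tag{7}
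$$

For each Hamiltonian $H$, define on the part of $\mathcal Y$ where $H>0$ the one-form

$$
\vartheta=p_i\,dx^i/H .\tag{8}
$$

The flux form $\frac12d\vartheta\wedge d\vartheta$ is conserved along rays. On the sphere $r=r_O$, with $E=1$, it is $d^2x\,d^2p_\parallel$ for either polarization. For distant observers this is the solid-angle element of the viewing direction times the area element of the image plane. If $\mathcal F$ is the flux of the captured rays, the shadow area averaged over viewing directions is therefore

$$
\bar A=\mathcal F/4\pi .\tag{9}
$$

For this to be well defined, the rays that meet $Z$ must carry no flux. Fix a point of $\mathcal D$ and a stereographic coordinate $z$ on its sphere of directions. At $\alpha=0$, $\zeta$ is a nonvanishing factor times the Weyl quartic $P(z)$, and $P\not\equiv0$. Continue $\zeta$ and $\bar\zeta$ holomorphically to independent variables $(z,\bar z)\in\mathbb C^2$. Their common zeros are isolated at $\alpha=0$, and we enclose those on the real sphere in small balls. For small $\alpha$, uniformly on $\mathcal D$, there is no common zero on the boundaries of these balls and no real zero outside them. A compact analytic subset of a ball is finite. So $Z$ meets each sphere of directions in finitely many points.

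It follows that $\zeta$ vanishes to finite order along these spheres. Each point of $Z$ then lies on a hypersurface on which some angular derivative (possibly of order zero) of $\operatorname{Re}\zeta$ or $\operatorname{Im}\zeta$ vanishes with nonzero angular gradient. There are countably many such hypersurfaces. Each is fibred over $\mathcal D$ by curves, and $Z$ meets each curve in a finite set. By Fubini's theorem, $Z$ has zero four-dimensional Hausdorff measure.

A compact part of $Z$ can thus be covered by balls of radii $\epsilon_j$ with $\sum\epsilon_j^4$ arbitrarily small. The velocity is bounded, so the flux entering these balls is $O(\sum\epsilon_j^4)$. Almost every ray therefore avoids $Z$ and keeps its label $\pm$.

Our remaining assumptions concern only the uncoupled rays. We say that the black hole has a *regular photon shell* $\Gamma$ if the following conditions hold.

(i) A compact $C^2$ hypersurface $S\subset\mathcal Y$, on which $H_0>0$, separates the directions over $r=r_O$ from those over the horizon. A compact connected invariant three-manifold $\Gamma$ divides $S$ into parts $S_{in}$ and $S_{out}$, which the rays cross transversally inwards and outwards.

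(ii) $\Gamma$ is normally hyperbolic. That is, there is an invariant splitting $T\mathcal Y|_\Gamma=T\Gamma\oplus E^u\oplus E^s$, in which the lines $E^u$ and $E^s$ contract at least as fast as $e^{-\kappa|t|}$ in the past and the future respectively, while vectors tangent to $\Gamma$ grow at most like $e^{\kappa'|t|}$, with $\kappa'<\kappa$. Near $\Gamma$ there are $C^2$ functions $u,s$ with independent differentials such that $\Gamma=\{u=s=0\}$, $S=\{u=s\}$, $S_{in}=\{u=s>0\}$ and

$$
\frac{du}{dt}=\kappa_uu,\qquad\frac{ds}{dt}=-\kappa_ss ,\tag{10}
$$

where $\kappa_u,\kappa_s$ are positive continuous functions.

(iii) The rays through $S_{in}$, and those with $s=0<u$, go on to the horizon. The rays through $S_{in}$, and those with $u=0<s$, come from $r=r_O$. They meet these boundaries transversally and have no other intersection with $S$.

The forms $\vartheta_0$ and $d\vartheta_0$ are invariant. The rates in (ii) therefore force $E^u$ and $E^s$ to lie in $\ker\vartheta_0$ and to be $d\vartheta_0$-orthogonal to $T\Gamma$. Since $\vartheta_0$ is a contact form, $\vartheta_0\wedge d\vartheta_0$ is a volume form on $\Gamma$. From now on we set $E=1$ and define

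$$
d\mu=|\vartheta_0\wedge d\vartheta_0|/\dot t .\tag{11}
$$

This measure is invariant under the affinely parametrized flow and does not depend on the slicing.

Conditions (i)–(iii) describe the usual situation. One example is the metric

$$
ds^2=-f\,dt^2+f^{-1}dr^2+R(r)^2d\Omega^2,\qquad V=f/R^2,\tag{12}
$$

whenever $V$ has a unique global maximum in the exterior and this maximum is nondegenerate. Another is the Kerr metric with $|a|<M$, where we write $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. In both cases the radial equation is $\Pi^2=Q(r)-K$, with $K$ conserved. For Eq. (12), $\Pi=\dot r/\sqrt V$ and $Q=1/V$. For Kerr, with axial angular momentum $L$,

$$
\Pi=\frac{\Sigma\dot r}{\sqrt\Delta},\quad Q=\frac{(r^2+a^2-aL)^2}{\Delta},\quad K=p_\theta^2+\Big(\frac L{\sin\theta}-a\sin\theta\Big)^2.\tag{13}
$$

Let $r_0$ be the minimum point of $Q$, and put $\xi=\operatorname{sgn}(r-r_0)\sqrt{Q(r)-Q(r_0)}$. Then $S=\{r=r_0\}$, $u=-\Pi-\xi$ and $s=-\Pi+\xi$ have the required properties. In Kerr, no ray reaches $r_0(L)$ if $L$ admits no spherical orbit, and the directions with $E\le0$ lie on the horizon side of $S$. Normal hyperbolicity in Kerr is proved in Ref. [13]. The shell and its stable and unstable manifolds persist under small smooth stationary perturbations [13,14], and $S$ then needs adjusting only near $\Gamma$. The conditions thus also cover black holes with no axial symmetry and of general Petrov type.

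## III. Double shadow of a general stationary black hole

We first show that coupled rays can recross $S$ only very near $\Gamma$. Take a small neighbourhood $U=\{|u|,|s|\le\eta\}$, on which $\kappa_u,\kappa_s\ge\kappa_0>0$. By Eq. (7), the coupling changes the right-hand sides of Eq. (10) by at most $c|\alpha|$, for some constant $c$. Put $\delta=2c|\alpha|/\kappa_0$. A coupled ray in $U$ satisfies

$$
\frac{d|u|}{dt}\ge\frac{\kappa_0}2|u|\ \ \text{if }|u|\ge\delta,\qquad \frac{d|s|}{dt}\le-\frac{\kappa_0}2|s|\ \ \text{if }|s|\ge\delta .\tag{14}
$$

Let the ray start at $u=s=u_0$, with $\delta<u_0\le\eta'<\eta$. Then $u$ increases while $|s|\le u_0$. So the ray does not return to $S$ inside $U$, and it leaves $U$ at $u=\eta$ with $|s|\le\eta'$.

By (iii), the uncoupled rays from the compact set $\{u=\eta,\ s=0\}$ reach the horizon in bounded time and stay away from $S$. By Eq. (7) and Gronwall's inequality, our ray does the same if $\eta'$ and $\alpha$ are small. Reversing time and exchanging $u$ and $s$ shows that it came from $r=r_O$ without meeting $S$.

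Now fix $\eta'$. The part of $S_{in}$ outside $\{u<\eta'\}$ is compact, and there (iii) and Gronwall's inequality give the same conclusion directly.

Write $S_\delta=\{u=s,\ |u|\le\delta\}$. We have shown that almost every coupled ray through $S_{in}\setminus S_\delta$ comes from the observers' sphere, crosses $S$ once and is captured. Conversely, every captured ray has a first crossing of $S$. This crossing lies in $S_{in}\cup S_\delta$, because Eq. (14) and transversality show that $S_{out}\setminus S_\delta$ is still crossed outwards.

The captured flux thus differs from the signed flux through $S_{in}$ by at most twice the unsigned flux through $S_\delta$. The strip $S_\delta$ has volume $O(\alpha)$, and the normal velocity $d(u-s)/dt$ on it is $O(\alpha)$. Hence

$$
\mathcal F_\pm=\frac12\int_{S_{in}}d\vartheta_\pm\wedge d\vartheta_\pm+O(\alpha^2).\tag{15}
$$

We have $\vartheta_\pm=\rho_\pm\vartheta_0$ with $\rho_\pm=H_0/H_\pm$, so $d\vartheta_\pm\wedge d\vartheta_\pm=d(\rho_\pm^2\,\vartheta_0\wedge d\vartheta_0)$. Stokes' theorem holds for Lipschitz forms and gives

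$$
\mathcal F_\pm=\frac12\int_\Gamma\rho_\pm^2\,\vartheta_0\wedge d\vartheta_0+O(\alpha^2).\tag{16}
$$

At $\alpha=0$ this is exact and positive. As $\Gamma$ is connected, $\vartheta_0\wedge d\vartheta_0$ is positive throughout, with total volume $8\pi\bar A_0$. By Eq. (6), $\rho_\pm^2=1\pm8|\alpha||\Psi_0|/\dot t+O(\alpha^2)$. Therefore

$$
\mathcal F_\pm=\mathcal F_0\pm4|\alpha|\int_\Gamma|\Psi_0|\,d\mu+O(\alpha^2).\tag{17}
$$

It remains to show that the integral is not zero. Along a ray of $\Gamma$, the vectors in $\ker\vartheta_0$ correspond to the data $(X,\dot X)$ of Jacobi fields on the screen. In a parallel screen basis these obey

$$
\ddot X_A=-(\Phi_{00}\delta_{AB}+C_{AB})X_B,\qquad\Phi_{00}=\tfrac12R_{\mu\nu}k^\mu k^\nu .\tag{18}
$$

Suppose that $\Psi_0$ vanishes along the whole ray. Then a rotation of the screen through $\pi/2$ maps solutions to solutions and preserves their norms. By (ii), $E^u$ consists exactly of the solutions that are $O(e^{-\kappa|t|})$ in the past. So $E^u$ is invariant under this rotation, which is impossible for a real line. Hence $\Psi_0$ is nonzero somewhere on every trapped ray, and $\mathcal I>0$ by continuity.

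A standard energy estimate gives a quantitative version. For a constant $h>0$, let $\mathcal N=h^2|X|^2+|\dot X|^2$. Equation (18) gives

$$
|\dot{\mathcal N}|\le\Big(h+\frac{|\Psi_0|+|\Phi_{00}|}{h}\Big)\mathcal N .
$$

Let $\gamma$ be the largest Lyapunov exponent with respect to $\lambda$. Averaging along the ray and minimizing over $h$ gives $\gamma^2\le\langle|\Psi_0|+|\Phi_{00}|\rangle$ for almost every ray. Birkhoff's theorem allows us to integrate this over $\Gamma$. Together with Eqs. (9) and (17), this proves our main result.

**Theorem.** *Let a stationary black hole have a regular photon shell and a Weyl tensor with no zero in $\mathcal D$. Then Eq. (1) holds, with $\mathcal I>0$. For every sufficiently small $\alpha\neq0$ the two shadows differ, and*

$$
\bar A_{umbra}\le\bar A_0-\frac{|\alpha|}\pi\mathcal I+O(\alpha^2),\qquad \bar A_{penumbra}\ge\frac{2|\alpha|}\pi\mathcal I+O(\alpha^2).\tag{19}
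$$

*If the Ricci tensor vanishes along the shell, then $\mathcal I\ge\int_\Gamma\gamma^2d\mu$.*

The inequalities (19) hold because the umbra is the intersection of the two shadows and the penumbra is their symmetric difference. They are equalities when the shadows are nested. The constants in the remainders depend on the background.

## IV. Umbra and penumbra of spherical, phantom and Kerr black holes

Consider the metric (12), with $f\to1$ and $R'\to1$ at infinity, and let $r_{ph}$ be the maximum point of $V$. The modes polarized in and normal to the orbital plane have smooth effective metrics, as in Ref. [3]. Their Hamiltonians satisfy Eq. (7) and coincide with $H_\pm$ near $\Gamma$. The proof of Sec. III applies to them directly, even if the Weyl tensor has zeros elsewhere. The shadows are concentric discs, so the umbra has area $A_-$ and the penumbra has area $\Delta A=A_+-A_-$.

On the photon sphere $\dot t=1/f$, the angular velocity $\nu=\dot\phi$ of an equatorial ray satisfies $\nu^2=1/(fR^2)$, and $A_0=\pi R^2/f$. The radial equation $\dot r^2=1-L^2V$ gives $\gamma^2/\nu^2=-R^4V''/2$.

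By symmetry, the tidal matrix in Eq. (18) is diagonal in the radial and vertical directions. Radial deviations grow at the rate $\gamma$ (compare Ref. [15]), and vertical ones oscillate with frequency $\nu$. The eigenvalues are therefore $-\gamma^2$ and $\nu^2$, so $|\Psi_0|=(\gamma^2+\nu^2)/2$. With $\mu(\Gamma)=8\pi fA_0$, we obtain

$$
\Delta A=\frac{8\pi|\alpha|}{f(r_{ph})}\Big(1+\frac{\gamma^2}{\nu^2}\Big).\tag{20}
$$

Here and in the rest of this section we omit the $O(\alpha^2)$ remainder. For the Schwarzschild black hole, $\gamma=\nu$ and $f(r_{ph})=1/3$. Then $\Delta A=48\pi|\alpha|$ and $\mathcal I=24\pi^2$, and the Lyapunov bound of the theorem is saturated.

For radial and tangential null vectors of unit local energy, $R_{\mu\nu}k^\mu k^\nu$ equals, respectively,

$$
-\frac{2fR''}{R}\qquad\text{and}\qquad\frac{(R^4V')'+2}{2R^2}.\tag{21}
$$

Through the Einstein equations, the null energy condition is equivalent to both being nonnegative. The first then gives $R'\ge1$, and the second gives $-R^4V'\le2(r-r_{ph})$ for $r\ge r_{ph}$. With $R_{ph}=R(r_{ph})$,

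$$
V(r_{ph})\le\int_{r_{ph}}^\infty\frac{2(r-r_{ph})}{R^4}\,dr\le\int_0^\infty\frac{2y\,dy}{(R_{ph}+y)^4}=\frac1{3R_{ph}^2}.\tag{22}
$$

Thus $f(r_{ph})\le1/3$, which is the shadow bound of Ref. [16]. Combining it with Eq. (20), we find that *under the null energy condition*

$$
\Delta A\ge24\pi|\alpha|\Big(1+\frac{\gamma^2}{\nu^2}\Big)>24\pi|\alpha| .\tag{23}
$$

The constant $24\pi$ is optimal. Take $R=r$, $V(\infty)=0$ and $r^4V'=-2(r-3M)+j(r)$. Choose a smooth $j$ with $j(3M)=0$ and $0\le j'\le j'(3M)=2-\epsilon$, and with $j'$ supported in $|r-3M|<\epsilon M$. This metric obeys the null energy condition. Its function $f$ differs from the Schwarzschild one by $O(\epsilon)$ and has a simple zero near $2M$, and the only maximum of $V$ is at $3M$. Since $\gamma^2/\nu^2=\epsilon/2$, the coefficient of $|\alpha|$ in Eq. (20) tends to $24\pi$ as $\epsilon\to0$.

Next let the source be a static, minimally coupled scalar field with an arbitrary potential. The second expression in Eq. (21) vanishes, so $R^4V'=-2(r-r_{ph})$, as in Ref. [4]. The photon shell is then automatically regular, $\gamma=\nu$, and the first inequality in Eq. (22) is an equality. A canonical field has $R''\le0$. A phantom field has $R''\ge0$, so $R'\le1$ and the second inequality in Eq. (22) is reversed. Hence

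$$
\Delta A=\frac{16\pi|\alpha|}{f(r_{ph})}\quad\begin{cases}\ge48\pi|\alpha|&\text{for canonical hair},\\ \le48\pi|\alpha|&\text{for phantom hair}.\end{cases}\tag{24}
$$

Equality holds only if the field is constant outside the photon sphere.

Assume the usual falloff $R=r+O(1/r)$ and $f=1-2M/r+O(1/r^2)$, with the corresponding falloff of derivatives and with $M>0$. Comparing the two sides of $R^4V'=-2(r-r_{ph})$ at infinity gives $r_{ph}=3M$. For phantom hair, convexity gives $R\ge r$, so the first integral in Eq. (22) is at most $1/(27M^2)$. Together with Eq. (24), this gives

$$
A_-\ge27\pi M^2-24\pi|\alpha| .\tag{25}
$$

The right-hand side is the Schwarzschild value. Thus *phantom hair with any potential enlarges the umbra and reduces the penumbra.*

For the black hole studied in Ref. [3], $R^2=r^2+b^2$. With $\beta=b/3M$, its metric gives $f(3M)=(1+\beta^2)q$, where

$$
q=\frac{\beta-\arctan\beta}{\beta^3}=\int_0^1\frac{y^2\,dy}{1+\beta^2y^2}.
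$$

The two shadows therefore have the areas

$$
A_\pm=\frac{9\pi M^2}{q}\pm\frac{8\pi|\alpha|}{(1+\beta^2)q}.\tag{26}
$$

The integral shows that $q$ decreases and $(1+\beta^2)q$ increases with $\beta$. So the umbra grows with $b$ and shrinks with $|\alpha|$, while the area and the width of the penumbra do the opposite. This proves, at first order in the coupling, the trends found numerically in Ref. [3].

We turn finally to the Kerr black hole, with $M=1$ and $0<a<1$. Its spherical photon orbits [17] have

$$
aL=r^2+a^2-\frac{2r\Delta}{r-1},\qquad w\equiv\frac K{r^3}=\frac{4\Delta}{r(r-1)^2}=1+\frac{4a^2-r(r-3)^2}{r(r-1)^2}.\tag{27}
$$

They fill the interval $r_1\le r\le r_2$, whose ends solve $\sqrt r\,(r-3)=\mp2a$. On this interval $1\le w\le4/r$, and differentiation gives $a\,dL/dr=-r(4-w)/2$.

In a spacetime of type D, $|\Psi_0|=3|\Psi_2|k_\perp^2$, where $\Psi_2$ and the transverse momentum $k_\perp$ refer to the principal frame. Here $|\Psi_2|=\Sigma^{-3/2}$ and $k_\perp^2=K/\Sigma$. Taking the upward crossings of the equator as a section of $\Gamma$, we have $d\mu=dL\,d\phi\,d\lambda$, so

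$$
\mathcal I=2\pi\int dL\oint\frac{3K}{\Sigma^{5/2}}\,d\lambda ,\tag{28}
$$

where the inner integral covers one polar oscillation.

With $x=a\cos\theta$, Eqs. (13) and (27) give $(\Sigma\dot x)^2=K(r^2-x^2)/r-\Sigma^2$. In terms of $\sigma=x/\sqrt\Sigma$, this becomes

$$
\frac{K\,d\lambda}{\Sigma^{5/2}}=\frac{\sqrt w}{r}\,\frac{(1-\sigma^2)\,|d\sigma|}{\sqrt{1-1/w-3\sigma^2+2\sigma^4}} .
$$

The turning points have $\sigma^2<1/2$. Substituting $\sigma\sqrt{3-2\sigma^2}=\sqrt{1-1/w}\,\sin\chi$, we obtain the exact formula

$$
\mathcal I=\frac{6\pi}a\int_{r_1}^{r_2}dr\,(4-w)\sqrt w\int_{-\pi/2}^{\pi/2}\frac{(1-\sigma^2)\sqrt{3-2\sigma^2}}{3-4\sigma^2}\,d\chi .\tag{29}
$$

The inner integral is at least $\pi/\sqrt3$, because

$$
3(1-\sigma^2)^2(3-2\sigma^2)-(3-4\sigma^2)^2=\sigma^4(5-6\sigma^2)\ge0 .
$$

The function $\varphi(w)=(4-w)\sqrt w/3$ is concave, and $\varphi(1)=1$. For $1\le w\le4/r$ it is therefore bounded below by

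$$
m(r)=\min\{1,\varphi(4/r)\}=\min\Big\{1,\frac{8(r-1)}{3r^{3/2}}\Big\}.
$$

Since $\varphi(5/3)^2=245/243>1$, we have $m=1$ for $12/5\le r\le4$. It follows that

$$
\mathcal I\ge\frac{6\sqrt3\,\pi^2}{a}D(a),\qquad D(a)=\int_{r_1}^{r_2}m(r)\,dr .\tag{30}
$$

We claim that $D'(a)>4/\sqrt3$. We have $D'=r_2'+m(r_1)|r_1'|$, with $|r_i'|=4\sqrt{r_i}/[3(r_i-1)]$. Writing $a=\sin3\tau$, with $0<\tau<\pi/6$, the end points are $r_{1,2}=2+2\cos(\pi/3\pm2\tau)$. If $m(r_1)=1$, then

$$
D'=\frac{d(r_2-r_1)}{da}=\frac4{\sqrt3}\,\frac{\cos2\tau}{\cos3\tau}>\frac4{\sqrt3}.
$$

If $m(r_1)<1$, then $r_1<12/5$. As $r_2\le4$,

$$
D'\ge\frac89+\frac{32}{9r_1}>\frac{64}{27}>\frac4{\sqrt3}.
$$

This proves the claim. Since $D(0)=0$, Eq. (30) gives $\mathcal I>24\pi^2$. Hence *every subextremal Kerr black hole satisfies*

$$
\bar A_+-\bar A_-\ge48\pi|\alpha| ,\tag{31}
$$

*with equality only for $a=0$.* For slow rotation, Eq. (29) gives $\bar A_+-\bar A_-=48\pi|\alpha|\,[1+7a^2/(54M^2)+O(a^4/M^4)]$.

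## V. Summary

The double shadow found in Ref. [3] for one spherical solution occurs at weak coupling for every stationary black hole with a regular photon shell and a nowhere vanishing Weyl tensor. A trapped ray with exactly one unstable direction must pass through Weyl curvature, and that curvature separates the two polarizations. The mean areas of the two shadows move by equal and opposite amounts, given by Eq. (1).

At first order, the area difference is independent of the size of the black hole. It is $48\pi|\alpha|$ for Schwarzschild and larger for every rotating subextremal Kerr black hole. In static spherical symmetry, the null energy condition gives the optimal lower bound $24\pi|\alpha|$. Canonical scalar hair raises the area above the Schwarzschild value and phantom hair lowers it, whatever the potential.

These results hold in geometric optics and to first order in $\alpha$, with an $O(\alpha^2)$ remainder. Without spherical symmetry they concern the average over viewing directions. Whether the null energy condition gives a universal lower bound on $\mathcal I$ in the absence of symmetry remains open.
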